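\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\klie}{\mathfrak k}
\newcommand{\glie}{\mathfrak g}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\pp}{\mathbf p}
\newcommand{\db}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{im}

\title[A short proof of a Hitchin--Kobayashi correspondence]
{A short proof of the Hitchin--Kobayashi correspondence for Kaehler fibrations}
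\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a principal bundle with compact connected structure group $K$ over
a compact Kaehler manifold, and let $F$ be a Kaehler $K$-manifold with moment
map $\mu$. Consider a simple pair $(A,\Phi)$ made of an integrable connection
on $E$ and a smooth section of $E\times_KF$. Mundet i Riera proved that it is
complex gauge equivalent to a solution of
$$\Lambda F_A+\mu(\Phi)=c$$
exactly when it is $c$-stable. We give a short proof of this theorem in its
full generality. We use no Donaldson functional, and we do not quote the
Uhlenbeck--Yau theorem on weakly holomorphic subbundles: we derive it directly
from Wente's inequality and Levi's extension theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Let $X$ be a compact connected Kaehler manifold of dimension $n$, with Kaehler
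form $\omega$. Take a compact connected Lie group $K$, with complexification
$G$, and a principal $K$-bundle $E\to X$. Write $\GG_K\subset\GG_G$ for the
real and complex gauge groups. Take also a Kaehler manifold $F$ with a
holomorphic action of $G$, such that $K$ preserves the Kaehler structure and
has an equivariant moment map $\mu:F\to\klie^*\simeq\klie$. A \emph{pair}
$(A,\Phi)$ consists of a connection $A$ on $E$ with curvature of type $(1,1)$
and a smooth section $\Phi$ of $E\times_KF$. Given a central element
$c\in\klie$, we consider the equation
\begin{equation}\label{vortex}
\Lambda F_A+\mu(\Phi)=c .
\end{equation}
Mundet i Riera \cite[Theorem 2.19]{Mu} determined which $\GG_G$-orbits of
simple pairs contain a solution. Our aim is to prove his theorem, restated
below as Theorem \ref{main}, by a shorter route. The section $\Phi$ need not be
holomorphic, and $F$ is subject to no compactness, completeness or growth
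condition.

\subsection{}
The proof in \cite{Mu} follows Simpson \cite{Si} and Bradlow \cite{Br}. It
constructs a functional on $\GG_G$, minimises it over a constrained set of
Sobolev metrics, and shows that the constraint is inactive and the minimum
smooth. The converse implication also goes through the properness of this
functional. L\"ubke and Teleman \cite{LT2} used instead the continuity method
of Uhlenbeck and Yau \cite{UY}. They allow Hermitian bases and polystable
pairs, but take $\Phi$ holomorphic and the action on $F$ energy complete. Heat
flow approaches appear in \cite{Li,Tr}. For vector bundles there is a
streamlined form of the continuity method in \cite{JW}, and there are recent
proofs in \cite{JMS,WYY2}.

Both \cite{Mu} and \cite{LT2} obtain the destabilising reduction by quoting the
regularity theorem of \cite{UY} for weakly holomorphic subbundles. The usual
proofs of that theorem (see \cite{Po} and the introduction of \cite{Ca}) rest
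in turn on Shiffman's theorem on separately meromorphic functions \cite{Sh}.

\subsection{}
We keep the continuity path of \cite{UY,LT2}, and simplify the argument in
three ways.

First, one pointwise identity (Lemma \ref{identity}) starts the $C^0$ estimate,
supplies the barrier for the $C^1$ estimate, and gives the converse implication
and uniqueness. No functional on the gauge group is needed.

Second, the gauge invariance of stability follows from a convexity argument in
finite dimension (Lemma \ref{parabolic}). This replaces the properness argument
for the converse in \cite{Mu} and the energy completeness hypothesis of
\cite{Te,LT2}.

Third, the regularity theorem is proved here, without Shiffman's theorem. A
weakly holomorphic projection satisfies $\partial\db\pi=d\pi\wedge d\pi$, so
Wente's inequality controls it on discs. Where the energy is small, most slices
are therefore \emph{bounded holomorphic} functions, and an expansion in
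orthogonal polynomials glues them. The remaining set is small enough to be
removed by Levi's theorem. A reader who prefers to quote \cite{UY}, as the
earlier proofs do, may skip section \ref{weak}.

Besides basic Lie theory, Sobolev spaces and linear elliptic theory, we use
the Chern--Weil formula \eqref{CW}, the operator monotonicity of the logarithm,
and the three classical results stated in subsection \ref{tools}.

\subsection{}
Several ideas are borrowed. The rescaled limit in the $C^0$ estimate is
Simpson's \cite{Si}, in the form given to it in \cite{Mu}, and the starting
point of the path is taken from \cite[Lemma 3.2.1]{LT1}. The $C^1$ estimate is
Calabi's computation as arranged in \cite{PSS}; compare \cite{Ja,WYY1} for
bundles. Lemma \ref{parabolic} expresses the fact that the slope at infinity of
a convex function on $G/K$ is the same on asymptotic rays; compare \cite{KLM}.
The reduction of the regularity theorem to slices goes back to \cite{UY}, and
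the use of Wente's inequality is modelled on \cite{He}. The gluing is the
polynomial method of Bernstein and Siciak for separately holomorphic functions
(see \cite{JP}).

\subsection{}
Section \ref{statement} fixes the definitions and states the theorem. Section
\ref{rays} studies the left hand side of \eqref{vortex} along rays in $\GG_G$.
Section \ref{weak}, which is independent of the previous one, treats weakly
holomorphic subbundles. The theorem is proved in section \ref{proof}.

\section{Stability and the statement of the theorem}\label{statement}

\subsection{Conventions}
As in \cite{Mu}, the identification $\klie\simeq\klie^*$ comes from a faithful
unitary representation $W$ of $K$. We regard $G$ as a subgroup of $\GL(W)$ and
put $\la a,b\ra=\operatorname{Re}\Tr(ab^*)$ on $\End W$. The elements of
$i\klie$ are Hermitian, and $G=K\exp(i\klie)$. Let
$$V=E\times_KW,\qquad \HH=E\times_{\Ad}i\klie\subset\End V .$$
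An element $g\in\GG_G$ acts on connections by
$\db_{gA}=g\circ\db_A\circ g^{-1}$. Put $m=i\mu$, and for a pair $\pp=(A,\Phi)$
put
$$M(\pp)=i\Lambda F_A+m(\Phi)-ic\in\Gamma(\HH).$$
Then \eqref{vortex} reads $M(\pp)=0$, and $M(k\pp)=kM(\pp)k^{-1}$ for
$k\in\GG_K$. Integrals over $X$ are taken with respect to $\omega^n/n!$, and
$\Delta=d^*d$. The constant $C$ may change from line to line.

\subsection{Maximal weights}
For $\eta\in\glie$ and $y\in F$ let $\eta\cdot y=\frac{d}{dt}|_{t=0}e^{t\eta}y$.
The defining property of the moment map becomes
\begin{equation}\label{moment}
\la dm(v),\eta\ra=\la\eta\cdot y,v\ra\qquad(v\in T_yF,\ \eta\in i\klie).
\end{equation}
Hence $\la m(e^{t\eta}y),\eta\ra$ is nondecreasing in $t$. Its limit is the
\emph{maximal weight}
\begin{equation}\label{weight}
\lambda(y;\eta)=\la m(y),\eta\ra+\int_0^\infty|\eta\cdot e^{t\eta}y|^2\,dt
\ \in(-\infty,\infty],
\end{equation}
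which is written $\lambda(y;-i\eta)$ in \cite{Mu}.

\subsection{Reductions and filtrations}
Let $\chi\in i\klie$ have distinct eigenvalues $\lambda_1<\dots<\lambda_r$ on
$W$. The stabiliser in $G$ of the flag formed by the spaces
$\bigoplus_{a\le j}\ker(\chi-\lambda_a)$ is the parabolic subgroup
$$P_\chi=\{g\in G\mid e^{t\chi}ge^{-t\chi}\text{ is bounded for }t\ge0\}.$$
We have $G=KP_\chi$, and $K\cap P_\chi$ is the centraliser of $\chi$ in $K$. So
the adjoint orbit $\Ad(K)\chi$ is identified with $G/P_\chi$, a complex
submanifold of a flag manifold of $W$.

\begin{definition}
A \emph{test section} for $A$ is a smooth nonzero section $u$ of $\HH$, defined
on the complement $X_0$ of an analytic subset of codimension at least two, such
that $u$ has constant eigenvalues $\lambda_1<\dots<\lambda_r$ and the
subbundles $V^j=\bigoplus_{a\le j}\ker(u-\lambda_a)$ are $\db_A$-holomorphic.
\end{definition}

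These are exactly the sections $g_{\sigma,\chi}$ which \cite{Mu} attaches to a
holomorphic reduction $\sigma$ over $X_0$ to a parabolic subgroup $P$ and a
nonzero antidominant character $\chi$. Indeed, $P\subset P_\chi$, so $\sigma$
induces a holomorphic section of $E\times_K(G/P_\chi)\subset\HH$, and this is
$g_{\sigma,\chi}$. Conversely, only finitely many adjoint orbits have given
eigenvalues, because each orbit meets a fixed Cartan subalgebra. As $X_0$ is
connected, a test section takes values in a single orbit $\Ad(K)\chi$, and so
it is a holomorphic reduction to $P_\chi$.

A holomorphic subbundle $V'\subset V|_{X_0}$ extends to a saturated coherent
subsheaf of $V$. Its degree
$\deg V'=2\pi\int_Xc_1(V')\wedge\omega^{n-1}/(n-1)!$ is given by the
Chern--Weil formula \cite[\S V.8]{Ko}, \cite[Lemma 3.2]{Si}:
\begin{equation}\label{CW}
\deg V'=\int_{X_0}\big(\la i\Lambda F_A,\pi\ra-|\db_A\pi|^2\big),
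\end{equation}
where $\pi$ inside the integral is the orthogonal projection onto $V'$.

\subsection{Stable pairs, simple pairs and the theorem}
The \emph{total degree} of a test section $u$, for the pair $(A,\Phi)$, is
$$T(u)=\lambda_r\deg V+\sum_{j<r}(\lambda_j-\lambda_{j+1})\deg V^j
+\int_X\big(\lambda(\Phi;u)-\la ic,u\ra\big).$$
For $u=g_{\sigma,\chi}$ this is the number $T^c_\Phi(\sigma,\chi)$ of
\cite{Mu}.

\begin{definition}
A pair $(A,\Phi)$ is \emph{$c$-stable} if $T(u)>0$ for every test section $u$.
It is \emph{simple} if no nonzero, pointwise semisimple
$\xi\in\operatorname{Lie}(\GG_G)$ satisfies $\db_A\xi=0$ and $\xi\cdot\Phi=0$.
\end{definition}

The definition in \cite{Mu} calls $X\setminus X_0$ a submanifold of codimension
two. The sets arising in the proof given there are subvarieties, possibly
singular, and this is the meaning we adopt. Simplicity is $\GG_G$-invariant, as
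one sees by conjugating $\xi$.

\begin{theorem}[Mundet i Riera]\label{main}
The $\GG_G$-orbit of a simple pair $\pp$ contains a solution of \eqref{vortex}
if and only if $\pp$ is $c$-stable. If $g\pp$ and $g'\pp$ are both solutions,
then $g'\in\GG_K\,g$.
\end{theorem}

To find the solution we solve $M(e^s\pp)+\eps s=0$ for $\eps$ decreasing from
$1$ to $0$. An unbounded sequence of solutions would converge, after rescaling,
to a test section of nonpositive total degree. A bound on $s$ gives bounds on
all its derivatives.

\section{The moment map along rays}\label{rays}

\subsection{The basic identity}
Fix a pair $\pp=(A,\Phi)$. For a section $u$ of $\HH$ define the nonnegative
function
$$q_t(u)=2\,|e^{tu}(\db_Au)e^{-tu}|^2+|u\cdot e^{tu}\Phi|^2 .$$

\begin{lemma}\label{identity}
For $s\in\Gamma(\HH)$ we have
$$\frac{d}{dt}\Big|_{t=0}M(e^{ts}\pp)=L_\pp s:=d_A^*d_As+dm(s\cdot\Phi).$$
The operator $L_\pp$ is formally self-adjoint and nonnegative, and at every
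point of $X$
\begin{equation}\label{key}
\la M(e^{ts}\pp)-M(\pp),s\ra=\frac t2\,\Delta|s|^2+\int_0^tq_\tau(s)\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}
The path $A_t=e^{ts}A$ has velocity $\partial_{A_t}s-\db_{A_t}s$, so its
curvature has derivative $\db_{A_t}\partial_{A_t}s-\partial_{A_t}\db_{A_t}s$.
By the Kaehler identities, $\frac{d}{dt}i\Lambda F_{A_t}=d_{A_t}^*d_{A_t}s$.
Together with \eqref{moment} this proves the assertions about $L_\pp$, and
gives
$$\frac{d}{dt}\la M(e^{ts}\pp),s\ra
=\tfrac12\Delta|s|^2+|d_{A_t}s|^2+|s\cdot e^{ts}\Phi|^2 .$$
Since $s$ is Hermitian and commutes with $e^{ts}$, we have
$|d_{A_t}s|^2=2|\db_{A_t}s|^2=2|e^{ts}(\db_As)e^{-ts}|^2$. Now integrate in
$t$.
\end{proof}

\subsection{The total degree as a limit}
Let $u$ be a test section or a bounded $W^{1,2}$ section of $\HH$. For
$0\le t\le\infty$ put
$$T_t(u)=\int_X\Big(\la M(\pp),u\ra+\int_0^tq_\tau(u)\,d\tau\Big).$$
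As $t\to\infty$ this increases to $T_\infty(u)$. If $u$ is smooth on $X$ and
$t<\infty$, then \eqref{key} gives $T_t(u)=\int_X\la M(e^{tu}\pp),u\ra$.

\begin{lemma}\label{limit}
\emph{(i)} Let $u$ be a bounded $W^{1,2}$ section with $T_\infty(u)<\infty$.
Then its eigenvalues $\lambda_1<\dots<\lambda_r$ and their multiplicities are
almost everywhere constant. The orthogonal projections $\pi_j$ onto
$\bigoplus_{a\le j}\ker(u-\lambda_a)$ belong to $W^{1,2}$ and satisfy
$(1-\pi_j)\db_A\pi_j=0$.

\emph{(ii)} If $u$ is a test section, then $T_\infty(u)=T(u)$.
\end{lemma}

\begin{proof}
At a point, let $\beta_{ab}$ be the block of $\db_Au$ which maps the
$\lambda_b$-eigenspace of $u$ to the $\lambda_a$-eigenspace. The first term of
$q_t(u)$ is $2\sum e^{2t(\lambda_a-\lambda_b)}|\beta_{ab}|^2$. In case (i) it
is integrable over $t\ge0$ at almost every point, so there
\begin{equation}\label{triangular}
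\beta_{ab}=0\quad\text{for }a\ge b .
\end{equation}
Thus $\db\Tr u^l=l\Tr(u^{l-1}\db_Au)=0$ for all $l\geq1$. The real functions
$\Tr u^l$ are therefore constant, and so is the characteristic polynomial
of $u$.

In both cases, then, $\pi_j$ is a fixed polynomial in $u$, and
\begin{equation}\label{spectral}
u=\lambda_r-\sum_{j<r}(\lambda_{j+1}-\lambda_j)\pi_j .
\end{equation}
Differentiating $\pi_j^2=\pi_j$ and $[u,\pi_j]=0$, we find that the block
$(a,b)$ of $\db_A\pi_j$ is $-\beta_{ab}/|\lambda_a-\lambda_b|$ if exactly one
of $a,b$ is at most $j$, and is zero otherwise. In particular $\beta_{aa}=0$,
by \eqref{spectral}. So \eqref{triangular} holds if and only if
$(1-\pi_j)\db_A\pi_j=0$ for all $j$. This proves (i), and shows that test
sections satisfy \eqref{triangular}. For a test section we get
$$2\int_0^\infty|e^{tu}(\db_Au)e^{-tu}|^2dt
=\sum_{a<b}\frac{|\beta_{ab}|^2}{\lambda_b-\lambda_a}
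=\sum_{j<r}(\lambda_{j+1}-\lambda_j)|\db_A\pi_j|^2 .$$
Combining this with \eqref{weight}, \eqref{CW} and \eqref{spectral} gives (ii).
\end{proof}

\subsection{Gauge invariance of stability}

\begin{lemma}\label{parabolic}
If $y\in F$, $\eta\in i\klie$ and $b\in P_\eta$, then
$\lambda(by;\eta)=\lambda(y;\eta)$.
\end{lemma}

\begin{proof}
We first construct the Kempf--Ness function of $y$. Define a 1-form on $G$ by
$\alpha_g(\xi g)=\la m(gy),\xi\ra$, for $\xi\in\glie$. On right invariant
fields,
$$d\alpha(\xi,\zeta)=\la dm(\xi\cdot gy),\zeta\ra-\la dm(\zeta\cdot gy),\xi\ra
+\la m(gy),[\xi,\zeta]\ra .$$
Recall that $m$ takes values in $i\klie$, which is orthogonal to $\klie$. So
the expression vanishes for $\xi,\zeta\in\klie$. It vanishes for
$\xi,\zeta\in i\klie$ by \eqref{moment}, and for $\xi\in\klie$,
$\zeta\in i\klie$ by the equivariance of $m$. The closed form $\alpha$ is zero
on each coset $Kg$, and $G$ retracts by deformation onto $K$. Hence
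$\alpha=d\Psi$, with $\Psi(1)=0$ and $\Psi(kg)=\Psi(g)$ for $k\in K$. For
$\zeta\in i\klie$ the function $t\mapsto\Psi(e^{t\zeta}g)$ has derivative
$\la m(e^{t\zeta}gy),\zeta\ra$. It is therefore convex, and
$\Psi(e^{t\zeta}g)/t\to\lambda(gy;\zeta)$ as $t\to\infty$.

For $t>0$ write $e^{t\eta}b=k_te^{t\eta_t}$, with $k_t\in K$ and
$\eta_t\in i\klie$. The element $b_t=e^{t\eta}be^{-t\eta}$ and its inverse are
bounded, and $e^{2t\eta_t}=e^{t\eta}b_t^*b_te^{t\eta}$. So
$C^{-1}e^{2t\eta}\le e^{2t\eta_t}\le Ce^{2t\eta}$. For positive Hermitian
matrices, $h\le h'$ implies $\log h\le\log h'$ \cite[Chapter V]{Bh}. Thus
$\eta_t=\eta+O(1/t)$. For $0<\tau\le t$, convexity gives
$$\frac{\Psi(e^{\tau\eta_t})}{\tau}\le\frac{\Psi(e^{t\eta_t})}{t}
=\frac{\Psi(e^{t\eta}b)}{t}.$$
Letting first $t\to\infty$ and then $\tau\to\infty$, we obtain
$\lambda(y;\eta)\le\lambda(by;\eta)$. The same inequality for $by$ and $b^{-1}$
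finishes the proof.
\end{proof}

\begin{corollary}\label{invariance}
For $g\in\GG_G$, the pair $g\pp$ is $c$-stable if and only if $\pp$ is.
\end{corollary}

\begin{proof}
Let $u$ be a test section for $A$. At each point write $g=kb$, with $k\in K$
and $b\in P_u$, and put $u'=kuk^{-1}$. This is the unique Hermitian
endomorphism with the eigenvalues of $u$ and the flag $(gV^j)$. So $u'$ is a
test section for $gA$, and $g$ maps $V^j$ biholomorphically onto $gV^j$. We
have $\la ic,u'\ra=\la ic,u\ra$ and, by Lemma \ref{parabolic},
$\lambda(g\Phi;u')=\lambda(b\Phi;u)=\lambda(\Phi;u)$. Hence $u'$ has the same
total degree for $g\pp$ as $u$ has for $\pp$. The same applies to $g^{-1}$.
\end{proof}

\section{Weakly holomorphic subbundles}\label{weak}

In this section we prove the regularity theorem of Uhlenbeck and Yau.

\begin{prop}\label{regularity}
Let $\pi\in W^{1,2}(X,\End V)$ be an orthogonal projection of constant rank with
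$(1-\pi)\db_A\pi=0$. Outside an analytic set of codimension at least two, $\pi$
agrees almost everywhere with the projection onto a holomorphic subbundle.
\end{prop}

We work in local coordinates and in a local holomorphic frame of $V$. Let
$\pi'$ be the projection with the same image as $\pi$ which is orthogonal for
the constant metric. It is a smooth function of $(x,\pi(x))$, so it lies in
$W^{1,2}$. Differentiating $\pi'=\pi\pi'$ shows that $\db\pi'$ takes values in
$\im\pi=\im\pi'$. We may thus assume that $\pi$ is a $W^{1,2}$ map from an open
subset of $\CC^n$ to a Grassmannian $Y$, whose points we view as orthogonal
projections of $\CC^N$, and that $(1-\pi)\db\pi=0$. We call such a map
\emph{weakly holomorphic}. Where $\im\pi$ is the graph of a matrix $f$, the
condition says that $\db f=0$.

\subsection{Classical tools}\label{tools}
Let $D_r\subset\CC$ be the disc of radius $r$ about $0$, and let $D=D_1$.

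\begin{enumerate}
\item[(W)] \emph{Wente's inequality} \cite[\S3.1]{He}. If $a,b\in W^{1,2}(D)$,
there is a continuous function $\psi$ on $\overline D$ with
$\partial\db\psi=da\wedge db$ and $\sup|\psi|\le C\|da\|_{L^2}\|db\|_{L^2}$.

\item[(H)] \emph{Densities} \cite[\S2.4.3]{EG}. If
$\phi\in L^1_{\rm loc}(\CC^n)$, the points $x$ at which
$\limsup_{r\to0}r^{2-2n}\int_{B_r(x)}|\phi|>0$ form a set of
$(2n-2)$-dimensional Hausdorff measure zero.

\item[(L)] \emph{Levi's theorem} \cite[Chapter 1]{Siu}. Let $U\subset\CC^{n-1}$
be a polydisc and $U'\subset U$ a nonempty open set. A meromorphic function on
$(U\times\{\frac12<|w|<1\})\cup(U'\times D)$ extends meromorphically to
$U\times D$.
\end{enumerate}

We also need a form of the two constants theorem. Write $\|\cdot\|_S$ for the
$L^2$ norm with respect to the Lebesgue measure on $S$, normalised to have mass
one.

\begin{lemma}\label{two}
Let $B\subset\CC^d$ be a ball about $0$, let $S\subset B$ have at least half its
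volume, and put $\gamma_d=2^{-2d-1}$. A bounded holomorphic function $a$ on
$3B$ satisfies
$$\sup_B|a|\le\|a\|_S^{\gamma_d}\,\big(\sup_{3B}|a|\big)^{1-\gamma_d}.$$
If $d=1$ and $a$ is a polynomial of degree $j$, then
$\sup_B|a|\le3^{7j}\|a\|_S$.
\end{lemma}

\begin{proof}
Normalise so that $\sup_{3B}|a|=1$. For $x\in B$ we have
$S\subset x+2B\subset3B$. Since $\log|a|$ is subharmonic and nonpositive,
Jensen's inequality gives
$$\log|a(x)|\le\frac1{|2B|}\int_S\log|a|\le\frac{|S|}{|2B|}\log\|a\|_S
\le\gamma_d\log\|a\|_S .$$
For the last assertion use $\gamma_1=1/8$ and $\sup_{3B}|a|\le3^j\sup_B|a|$.
\end{proof}

\subsection{Maps of small energy}

\begin{lemma}\label{disc}
A weakly holomorphic map $\pi:D\to Y$ agrees almost everywhere with a
holomorphic map, and for every $\pi_0\in Y$
$$\sup_{D_{1/2}}|\pi-\pi_0|\le C\big(\|\pi-\pi_0\|_{L^2}+\|d\pi\|_{L^2}^2\big).$$
\end{lemma}

\begin{proof}
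We have $\pi\,\db\pi=\db\pi$. Differentiating $\pi^2=\pi$ then gives
$(\db\pi)\pi=0$, whose adjoint is $\pi\,\partial\pi=0$. So $\db\pi=\pi\,d\pi$,
and applying $d$ we get
$$\partial\db\pi=d\pi\wedge d\pi .$$
By (W), $\pi-\pi_0$ is the sum of a harmonic matrix and a continuous matrix
bounded by $C\|d\pi\|_{L^2}^2$. The mean value property gives the estimate.
Being continuous, $\pi$ is locally the graph of a $W^{1,2}$ matrix $f$ with
$\db f=0$, and such a matrix is holomorphic.
\end{proof}

\begin{lemma}\label{small}
There are $\delta,\rho,C_0>0$, depending only on $n$ and $Y$, with the following
property. Let $\pi:D^n\to Y$ be weakly holomorphic, with
$\|\pi-\pi_0\|_{W^{1,2}}\le\delta$ for some $\pi_0\in Y$. Then, almost
everywhere on $D_\rho^n$, $\im\pi$ is the graph of a holomorphic map
$f:D_\rho^n\to\Hom(\im\pi_0,\ker\pi_0)$ with entries bounded by $C_0$.
\end{lemma}

\begin{proof}
The case $n=1$ follows from Lemma \ref{disc}. Let $n>1$, and let
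$\delta',\rho',C'$ be constants which work in both dimensions $1$ and $n-1$.
Write points as $(z,w)\in D^{n-1}\times D$, and let $f(z,w)$ be the matrix with
graph $\im\pi(z,w)$, wherever it exists. Estimates on matrices are meant entry
by entry. Let $B\subset\CC^{n-1}$ be the ball of radius $\rho'/3$ about $0$.
Put $\gamma=\gamma_{n-1}$, and fix $r\le\rho'/2$ so small that
$3^7(r/\rho')^\gamma\le\frac12$.

Almost all the slices $\pi(z,\cdot)$ and $\pi(\cdot,w)$ are weakly holomorphic.
Let $S\subset B$ and $S'\subset D_r$ be the sets of those $z$ and $w$ whose
slices are moreover within $\delta'$ of $\pi_0$ in $W^{1,2}$. If $\delta$ is
small, Fubini's theorem and Chebyshev's inequality show that $S$ and $S'$ fill
at least half of $B$ and $D_r$. Up to null sets, $f(z,\cdot)$ is holomorphic on
$D_{\rho'}$ for $z\in S$, and $f(\cdot,w)$ is holomorphic on $3B$ for
$w\in S'$. Both are bounded by $C'$.

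Let $\phi_0,\phi_1,\dots$ be the orthonormal polynomials for $\|\cdot\|_{S'}$,
with $\deg\phi_j=j$, and put
$$a_j(z)=\frac1{|S'|}\int_{S'}f(z,w)\,\overline{\phi_j(w)} .$$
This is holomorphic on $3B$ and bounded by $C'$. For $z\in S$, the Taylor
polynomial of degree less than $j$ approximates $f(z,\cdot)$ on $D_r$ within
$2C'(r/\rho')^j$, and it is orthogonal to $\phi_j$. So
$\|a_j\|_S\le2C'(r/\rho')^j$. By Lemma \ref{two},
$$\sup_B|a_j|\le2C'(r/\rho')^{\gamma j},\qquad\sup_{D_r}|\phi_j|\le3^{7j}.$$
By the choice of $r$, the series $\tilde f=\sum a_j(z)\phi_j(w)$ converges
uniformly on $B\times D_r$ to a holomorphic map bounded by $4C'$.

For $z\in S$ the function $f(z,\cdot)$ is a uniform limit of polynomials on
$D_r$, so $\tilde f=f$ almost everywhere on $S\times S'$. By the identity
theorem in $z$, the same holds on $B\times S'$. For almost every $z\in B$ the
map $\pi(z,\cdot)$ is holomorphic, by Lemma \ref{disc}. The identity theorem in
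$w$ now shows that $\im\pi$ is the graph of $\tilde f$ almost everywhere on
$B\times D_r$.
\end{proof}

\subsection{Proof of Proposition \ref{regularity}}
Let $\Sigma$ be the closed set of points near which $\pi$ does not agree almost
everywhere with a holomorphic map. We must show that $\Sigma$ is analytic of
codimension at least two. If $n=1$ it is empty, by Lemma \ref{disc}, so let
$n>1$.

Suppose that $r^{2-2n}\int_{B_r(x)}|d\pi|^2\to0$ as $r\to0$. Then the energy of
$\pi(x+r\,\cdot)$ on $D^n$ tends to zero. By Poincar\'e's inequality, for small
$r$ this map is $W^{1,2}$-close to its mean, hence to the point of $Y$ nearest
to that mean. So $x\notin\Sigma$, by Lemma \ref{small}. It follows from (H)
that $\Sigma$ has $(2n-2)$-dimensional measure zero.

Fix $x\in\Sigma$. The projection from $x$ to $\PP^{n-1}$ is locally Lipschitz
away from $x$, so it maps $\Sigma\setminus\{x\}$ to a null set. Hence some
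complex line meets $\Sigma$ only at $x$. Choose affine coordinates $(z,w)$
centred at $x$ in which this line is $z=0$. After scaling, and for a small
polydisc $U$ about $0$, the map $\pi$ is defined on $U\times\overline D$ and
$\Sigma$ misses $U\times\{\frac12\le|w|\le1\}$. The projection of
$\Sigma\cap(U\times\overline D)$ to $U$ is closed and null; let $U'$ be its
complement.

Now $\pi$ is holomorphic on the set appearing in (L), which is connected and
has full measure in $U\times D$. By (L), the ratios of its Pl\"ucker
coordinates extend meromorphically to $U\times D$. So near $x$ we have
$\pi=[v_0:\dots:v_l]$ almost everywhere, where the $v_j$ are holomorphic and
have no common factor. Their common zero set has codimension at least two, and
it coincides with $\Sigma$ near $x$. \qed

\section{Proof of the theorem}\label{proof}

\subsection{From stability to a solution}
Let $\pp_0$ be $c$-stable. Put $s_0=M(\pp_0)$ and $\pp=(A,\Phi)=e^{s_0}\pp_0$.
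The pair $\pp$ is $c$-stable, by Corollary \ref{invariance}. For
$\eps\in[0,1]$ consider the equation
\begin{equation}\label{path}
M(e^s\pp)+\eps s=0,\qquad s\in\Gamma(\HH).
\end{equation}
For $\eps=1$ it has the solution $s=-s_0$, and we want a solution for $\eps=0$.
By \eqref{key}, every solution satisfies
\begin{equation}\label{sub}
\tfrac12\Delta|s|^2+\int_0^1q_t(s)\,dt=-\eps|s|^2-\la M(\pp),s\ra\le C|s| .
\end{equation}

\subsubsection{}
Stability is used only in the first estimate.

\begin{lemma}\label{C0}
The solutions of \eqref{path} are bounded in $C^0$, uniformly in
$\eps\in[0,1]$.
\end{lemma}

\begin{proof}
The Green function of $\Delta$ is integrable, and can be taken nonnegative. So
\eqref{sub} gives $\sup|s|^2\le C(\|s\|_{L^2}^2+\sup|s|)$, and hence
$\sup|s|\le C(1+\|s\|_{L^2})$. If the lemma fails, there are therefore
solutions $(s_\nu,\eps_\nu)$ with $t_\nu=\|s_\nu\|_{L^2}\to\infty$, and the
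sections $u_\nu=s_\nu/t_\nu$ are uniformly bounded. For $t\le t_\nu$,
$$T_t(u_\nu)\le T_{t_\nu}(u_\nu)=\int_X\la M(e^{s_\nu}\pp),u_\nu\ra
=-\eps_\nu t_\nu\le0 .$$
Taking $t=1$ bounds $\|d_Au_\nu\|_{L^2}^2=2\|\db_Au_\nu\|_{L^2}^2$. Thus a
subsequence converges, weakly in $W^{1,2}$ and almost everywhere, to a bounded
section $u$ with $\|u\|_{L^2}=1$.

Fix $t<\infty$. The forms $e^{\tau u_\nu}(\db_Au_\nu)e^{-\tau u_\nu}$ converge
weakly in $L^2(X\times[0,t])$ to $e^{\tau u}(\db_Au)e^{-\tau u}$. The other
terms of $T_t(u_\nu)$ converge by dominated convergence, because
$e^{\tau u_\nu}\Phi$ stays in a compact set. So $T_t(u)\le0$, and letting
$t\to\infty$ we get $T_\infty(u)\le0$.

By Lemma \ref{limit}(i), Proposition \ref{regularity} and \eqref{spectral}, $u$
agrees almost everywhere with a test section. By Lemma \ref{limit}(ii) its
total degree is nonpositive, which contradicts stability.
\end{proof}

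\subsubsection{}
The higher estimates follow from the maximum principle.

\begin{lemma}\label{Ck}
The solutions of \eqref{path} are bounded in every $C^l$, uniformly in
$\eps\in[0,1]$.
\end{lemma}

\begin{proof}
Let $h=e^{2s}$, and give the holomorphic bundle $(V,\db_A)$ the metric
$\la h\,\cdot,\cdot\ra$. Its Chern connection is
$e^{-s}\circ d_{e^sA}\circ e^s=d_A+\theta$, where $\theta=h^{-1}\partial_Ah$,
and its curvature is $R=F_A+\db_A\theta$. Equation \eqref{path} says that
\begin{equation}\label{metric}
i\Lambda R=\Xi:=e^{-s}\big(ic-m(e^s\Phi)-\eps s\big)e^s .
\end{equation}
Let $\nabla$ be induced by this connection and the Levi-Civita connection, and
measure $\theta$ with the new metric. By Lemma \ref{C0} the two metrics are
uniformly equivalent, and $|\theta|$ is comparable to $|d_As|$. Since $\Xi$ is
a smooth function of $(x,s,\eps)$,
$$|\Xi|\le C,\qquad|\nabla\Xi|+|\nabla F_A|\le C(1+|\theta|).$$
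We have $\nabla_{\bar k}\theta_j=(F_A-R)_{j\bar k}$. At the centre of normal
coordinates, the Bianchi identity $\nabla_kR_{j\bar k}=\nabla_jR_{k\bar k}$
gives
$$\sum_k\nabla_k\nabla_{\bar k}\theta_j
=\sum_k\nabla_k(F_A)_{j\bar k}-\nabla_j\sum_kR_{k\bar k}=O(1+|\theta|).$$
Exchanging $\nabla_k$ and $\nabla_{\bar k}$ in the sum produces only a Ricci
term and a commutator with $\Lambda R$, and both are $O(|\theta|)$. Hence
$|\nabla^*\nabla\theta|\le C(1+|\theta|)$, and
$$\Delta|\theta|^2\le2|\nabla^*\nabla\theta|\,|\theta|\le C(1+|\theta|^2).$$
On the other hand, \eqref{sub} gives $\Delta|s|^2\le C-C^{-1}|\theta|^2$. So
for a large constant $N$
$$\Delta\big(|\theta|^2+N|s|^2\big)\le C-|\theta|^2 .$$
At a maximum of $|\theta|^2+N|s|^2$ the left hand side is nonnegative. This
bounds $\theta$, and so $h$ is bounded in $C^1$. Finally, \eqref{metric} can be
written as
\begin{equation}\label{elliptic}
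i\Lambda\db_A\partial_Ah
=i\Lambda(\db_Ah\wedge h^{-1}\partial_Ah)+h(\Xi-i\Lambda F_A).
\end{equation}
The operator on the left is linear and elliptic, and the right hand side is
bounded. The $L^p$ estimates bound $h$ in $C^{1,\alpha}$, and the Schauder
estimates then bound all its derivatives.
\end{proof}

\subsubsection{}
By Lemma \ref{Ck}, the set $I\subset[0,1]$ of those $\eps$ for which
\eqref{path} has a solution is closed. It contains $1$. To conclude that
$0\in I$, it suffices to show that $I$ is open at each of its points $\eps>0$.

Let $s$ be a solution for such an $\eps$. For a $C^{2,\alpha}$ section $v$ of
$\HH$ put
$$\mathcal N(v,\eps')=M(e^ve^s\pp)+\tfrac{\eps'}2\log(e^ve^{2s}e^v).$$
This is a smooth map to the $C^\alpha$ sections of $\HH$, and
$\mathcal N(0,\eps)=0$. Its derivative in $v$ at this point is
$L_{e^s\pp}+\eps J$, where $J$ is the derivative of
$\frac12\log(e^ve^{2s}e^v)$. In a unitary basis in which $s$ is diagonal, with
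entries $s_a$, the operator $J$ multiplies the entry $v_{ab}$ by
$$\frac{s_a-s_b}{e^{2s_a}-e^{2s_b}}\,(e^{2s_a}+e^{2s_b})
=(s_a-s_b)\coth(s_a-s_b)\ge1,$$
the value being $1$ when $s_a=s_b$. So $L_{e^s\pp}+\eps J$ is elliptic,
self-adjoint and positive, hence invertible.

The implicit function theorem gives a zero $v$ of $\mathcal N(\cdot,\eps')$ for
every $\eps'$ near $\eps$. Write $e^ve^s=ke^{s'}$, with $k$ unitary. Then
$\mathcal N(v,\eps')=k\big(M(e^{s'}\pp)+\eps's'\big)k^{-1}$. Thus $s'$ solves
\eqref{path} for $\eps'$, and it is smooth by \eqref{elliptic}. Therefore
$0\in I$, and the orbit of $\pp_0$ contains a solution of \eqref{vortex}.

\subsection{From a solution to stability}
Suppose that the orbit of a simple pair contains a solution. By Corollary
\ref{invariance} we may assume that the pair $\pp=(A,\Phi)$ itself satisfies
$M(\pp)=0$. For a test section $u$, Lemma \ref{limit}(ii) gives
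$$T(u)=\int_{X_0}\int_0^\infty q_t(u)\,dt\ \ge0 .$$
If equality holds, then $q_0(u)=0$, that is, $\db_Au=0$ and $u\cdot\Phi=0$ on
$X_0$. The bounded holomorphic section $u$ then extends to $X$. By continuity
the extension is a section of $\HH$ which fixes $\pp$. It is nonzero and
Hermitian, hence semisimple, and this contradicts simplicity. So $\pp$ is
$c$-stable.

\subsection{Uniqueness}
Let $g\pp$ and $g'\pp$ be solutions, and write $g'g^{-1}=ke^s$, with
$k\in\GG_K$ and $s\in\Gamma(\HH)$. Then $M(g\pp)=M(e^sg\pp)=0$. Integrate
\eqref{key} over $X$, for the pair $g\pp$ and $t=1$. We get $q_0(s)=0$, so $s$
fixes the simple pair $g\pp$. Hence $s=0$ and $g'=kg$. This completes the proof
of Theorem \ref{main}. \qed

\end{document}
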